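\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{set}[theo]{Setting}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\nd}{\operatorname{nd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
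\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Klt pairs with pseudo-effective anti-canonical divisor]
{K\"ahler klt pairs with pseudo-effective anti-canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a klt pair and let $\psi\colon X\dashrightarrow Y$ be its
maximally rationally connected fibration. When $X$ is projective and
$-(K_X+\Delta)$ is nef, Campana, Cao and Matsumura showed that this divisor has
the same numerical dimension on $X$ and on a general fiber of $\psi$. We prove
this equality for compact K\"ahler $X$ without nefness: it is enough that
$-(K_X+\Delta)$ be pseudo-effective, with asymptotic singularities that are klt
along the general fiber. We also characterize the pairs satisfying this
hypothesis. Up to a quasi-\'etale cover, they are exactly the locally constant
fibrations over Calabi--Yau varieties with numerically flat monodromy and
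rationally connected, potentially klt fiber. Both results fail if the asymptotic
singularities are only log canonical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec1}

Positivity of the anti-canonical divisor of a variety is expected to come
entirely from its rational curves. The maximally rationally connected (MRC)
fibration makes this precise: its fibers should carry all the positivity, and its
base should have trivial canonical class.

For \emph{nef} anti-canonical divisors this picture is established.
Cao--H\"oring \cite{CH19}, building on \cite{Cao19}, proved it for projective
manifolds. Campana--Cao--Matsumura \cite{CCM21} proved the numerical statement
for projective klt pairs, and the structure theorem for klt pairs on projective
manifolds. The structure theorem was extended to all projective klt pairs by
Matsumura--Wang \cite{MW}, and to K\"ahler generalized klt pairs of Calabi--Yau
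type by Matsumura--Wang--Wu--Zhang \cite{MWWZ}. Each of these results starts from
a nef class on the variety or on a fixed modification of it.

The present paper treats \emph{pseudo-effective} anti-canonical divisors, a
setting that goes back to Demailly--Peternell--Schneider \cite{DPS01}. It has two
main results. The first is the equality of Campana--Cao--Matsumura without
nefness or projectivity (Theorem \ref{thm-nd}). The second is the corresponding
structure theorem, together with its converse (Theorem \ref{thm-str}).

Throughout, a \emph{K\"ahler klt pair} consists of a normal compact K\"ahler
variety $X$ and an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is
$\Q$-Cartier and $(X,\Delta)$ is klt. We put
\[
N:=-(K_X+\Delta).
\]

\subsection{Positivity of anti-canonical divisors --Hacon--M$^{\rm c}$Kernan's question without nefness--}

Let $\psi\colon X\dashrightarrow Y$ be the MRC fibration. For $X$ projective and
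$N$ nef, Hacon--M$^{\rm c}$Kernan \cite[Question 3.1]{HM07} asked whether
$\kappa(N)\le\dim X-\dim Y$. Ejiri--Gongyo \cite{EG19} proved this, and
\cite[Theorem 1.2]{CCM21} sharpened it to an equality between the numerical
dimensions of $N$ on $X$ and on a general fiber. An algebraic proof was given in
\cite{EIM23}, and a K\"ahler version, on a quasi-\'etale cover, in \cite{MWWZ}.

If $N$ is only pseudo-effective, its singularities must be controlled in some
way. Let $\omega$ be a K\"ahler class on $X$ and let $E$ be a prime divisor on a
resolution $\pi\colon\Gamma\to X$. We write $a(E)=a(E;X,\Delta)$ for its log
discrepancy and $\nu_E$ for the generic Lelong number along $E$. The minimal
multiplicity of $N$ along $E$ is
\[
\sigma_E(N):=\lim_{\ep\downarrow0}\ \inf\{\nu_E(T)\mid
T\in\pi^*(c_1(N)+\ep\omega)\text{ is a closed positive current}\},
\]
see \cite{Bou04}. The following is a threshold form, relative to $\psi$, of a
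notion of Choi--Park \cite{ChP16}.

\begin{defi}\label{def-pklt}
A K\"ahler klt pair $(X,\Delta)$ is \emph{potentially klt along $\psi$} if $N$ is
pseudo-effective and there is a number $t>1$ such that
\begin{equation}\label{eq-pklt}
a(E)\ge t\,\sigma_E(N)
\end{equation}
for every prime divisor $E$ over $X$ that dominates $Y$. It is \emph{potentially
klt} if the same holds for all prime divisors $E$ over $X$.
\end{defi}

If $N$ is nef, then every $\sigma_E(N)$ is zero. If $(X,\Delta)$ underlies a
generalized klt pair of Calabi--Yau type, then on some log resolution $\pi^*N$ is
the sum of a nef class and an effective divisor $B$ with $\ord_EB<a(E)$ for all
$E$. In both cases the pair is potentially klt. The definition also allows
positive currents with arbitrary, non-analytic singularities (see Corollary
\ref{cor-smooth}). It requires no Zariski decomposition of $N$, and it does not
restrict the singularities of $N$ along special fibers.

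We measure the numerical dimension of a pseudo-effective class by the growth of
the volume \cite{Bou02}, computed on a resolution:
\[
\nd(N):=\limsup_{m\to\infty}\frac{\log\vol(\omega+mN)}{\log m}.
\]
For nef $N$ this is the usual numerical dimension, since then
$\vol(\omega+mN)=(\omega+mN)^{\dim X}$. In general
$\kappa(N)\le\nd(N)\le\dim X$.

\begin{theo}\label{thm-nd}
Let $(X,\Delta)$ be a K\"ahler klt pair that is potentially klt along its MRC
fibration $\psi\colon X\dashrightarrow Y$, and let $X_y$ be a very general fiber.
Then there is a constant $C>0$ such that
\[
C^{-1}\le\frac{\vol_X(\omega+mN)}{\vol_{X_y}\big((\omega+mN)|_{X_y}\big)}\le C
\qquad\text{for all integers }m\ge1 .
\]
In particular,
\[
\kappa(-(K_X+\Delta))\le\nd(-(K_X+\Delta))=\nd(-(K_{X_y}+\Delta_{X_y}))
\le\dim X-\dim Y .
\]
\end{theo}

The range $t>1$ is optimal. In Example \ref{ex}, inequality \eqref{eq-pklt} holds
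with $t=1$ and the fiber is $\PP^1$, but $-K_X$ is big and $\dim Y$ is arbitrary.
We do not settle the borderline case in which $a(E)>\sigma_E(N)$ for each
individual $E$ but no uniform $t>1$ exists.

\subsection{Structure theorem of MRC fibrations for potentially klt pairs}

Following \cite{MW}, a fibration $(X,\Delta)\to Y$ is \emph{locally constant}
with fiber $(F,\Delta_F)$ if it is the quotient of
$\widetilde Y\times(F,\Delta_F)$ by a diagonal action of $\pi_1(Y)$, where
$\widetilde Y$ is the universal cover. We say that the monodromy is
\emph{numerically flat} if, for some very ample line bundle $A$ on $F$, the
action on $F$ is induced by a linear representation of $\pi_1(Y)$ on $H^0(F,A)$
whose composition factors are unitary.

\begin{theo}\label{thm-str}
For a K\"ahler klt pair $(X,\Delta)$, the following are equivalent.
\begin{enumerate}
\item $(X,\Delta)$ is potentially klt along its MRC fibration.
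\item $(X,\Delta)$ is potentially klt.
\item There are a finite quasi-\'etale cover $\nu\colon\widehat X\to X$ and a
locally constant fibration $(\widehat X,\nu^*\Delta)\to Y'$ with numerically flat
monodromy such that
\begin{itemize}
\item $Y'$ is a compact K\"ahler variety with canonical singularities and
$c_1(K_{Y'})=0$;
\item the fiber $(F,\Delta_F)$ is projective, rationally connected and
potentially klt.
\end{itemize}
\end{enumerate}
If $X$ is smooth, one can take $\widehat X=X$ in $(3)$, and then $Y'$ and $F$ are
smooth.
\end{theo}

To our knowledge, both theorems are new even for projective manifolds with
$\Delta=0$. The implication $(1)\Rightarrow(2)$ is parallel to a result of
Ejiri--Iwai--Matsumura \cite{EIM23}, by which the non-nef locus of a relative
anti-canonical divisor is empty or dominates the base. Anti-canonical minimal
models of projective potentially klt pairs are obtained in \cite{CJL26} under a
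termination hypothesis; our proofs do not use such models. In terms of singular
metrics, we obtain the following statement.

\begin{cor}\label{cor-smooth}
Let $X$ be a compact K\"ahler manifold, and let $h$ be a singular hermitian
metric on $-K_X$ with semi-positive curvature. Assume that the zero locus of the
multiplier ideal $\cI(h)$ does not dominate the base of the MRC fibration. Then
$X$ admits a locally constant fibration, with rationally connected fiber, onto a
compact K\"ahler manifold with $c_1=0$. In particular $\pi_1(X)$ is virtually
abelian, and the universal cover of $X$ is a product of $\mathbb C^m$ and of
Calabi--Yau, hyperk\"ahler and rationally connected manifolds.
\end{cor}

We follow the strategy of \cite{Cao19,CH19,CCM21}, which is to prove that certain
direct images are numerically flat. The main new step is Proposition
\ref{prop-key}. There the positivity theorem of Berndtsson--P\u aun and
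P\u aun--Takayama is applied over the space of all divisors in a relative linear
system, in place of the fiber product used in those papers. This needs
information on a single fiber only. To identify $X$ with the resulting flat
bundle, we apply the negativity lemma to a K\"ahler class. This replaces the
foliations used in \cite{MW,MWWZ}.

Section \ref{Sec2} collects results on direct images and flat bundles. Section
\ref{Sec3} proves the positivity statements for the MRC fibration, and Section
\ref{Sec4} derives the theorems from them.

\section{Preliminaries}\label{Sec2}

Subsections \ref{Sec2-0} and \ref{Sec2-1} recall known results. In Subsection
\ref{Sec2-2} we prove the flatness criterion that we need, and in Subsection
\ref{Sec2-3} we compute volumes on flat fiber bundles. An open set is called
\emph{big} if its complement is analytic of codimension at least two. A divisor
on a space fibered over $Y$ is \emph{horizontal} if all its components dominate
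$Y$, and \emph{vertical} if none does.

\subsection{K\"ahler klt pairs and MRC fibrations}\label{Sec2-0}

Let $(X,\Delta)$ be a K\"ahler klt pair and let $\pi\colon\Gamma\to X$ be a
projective resolution. We use the following facts.
\begin{enumerate}
\item[(K1)] $X$ has rational, hence Cohen--Macaulay, singularities. It has
quotient singularities in codimension two. (See \cite{Fuj22} and
\cite[Lemma 5.8]{GK20}; a local small $\Q$-factorialization is an isomorphism in
codimension two.)
\item[(K2)] $\pi_1(\Gamma)\cong\pi_1(X)$ \cite[Theorem 1.1]{Tak03}, and the
fibers of $\pi$ are rationally chain connected \cite{HM07,Fuj26}.
\item[(K3)] A class in $H^{1,1}(\Gamma,\R)$ that vanishes on all curves
contracted by $\pi$ is the pull-back of a unique Bott--Chern class on $X$
\cite[Lemma 3.3]{HP16}.
\item[(K4)] $X$ has a finite quasi-\'etale cover $\widehat X$ that is
\emph{maximally quasi-\'etale}, meaning that
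$\pi_1(\widehat X_{\rm reg})\to\pi_1(\widehat X)$ is an isomorphism on profinite
completions. Every linear representation of $\pi_1(\widehat X_{\rm reg})$ then
factors through $\pi_1(\widehat X)$. (See \cite{GKP16}, and
\cite[Section 2]{MWWZ} for the K\"ahler case.)
\item[(K5)] For a suitable $\Gamma$, the MRC fibration is a morphism
$\varphi\colon\Gamma\to Y$ onto a compact K\"ahler manifold, with rationally
connected general fiber. The base $Y$ is not uniruled \cite{GHS03}, so $K_Y$ is
pseudo-effective \cite{Ou25}. Holomorphic forms on $\Gamma$ are pulled back from
$Y$, and $\pi_1(\Gamma)\cong\pi_1(Y)$ \cite{Kol93,BC16}.
\end{enumerate}
No rational curve passes through a very general point $y\in Y$. By (K2), a fiber
of $\pi$ that meets $\Gamma_y$ is thus contained in $\Gamma_y$. Hence
$\psi=\varphi\circ\pi^{-1}$ is almost holomorphic.

Let $\nu\colon\widehat X\to X$ be a finite quasi-\'etale cover. A prime divisor
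$\widehat E$ over $\widehat X$ lies above a prime divisor $E$ over $X$, with some
ramification index $m$, and
\begin{equation}\label{eq-cover}
a(\widehat E;\widehat X,\nu^*\Delta)=m\,a(E),\qquad
\sigma_{\widehat E}(\nu^*N)=m\,\sigma_E(N).
\end{equation}
The second equality holds because surjective morphisms pull back currents with
minimal singularities to currents with minimal singularities
\cite[Proposition 1.12]{BEGZ10}.

\subsection{Positivity of direct image sheaves}\label{Sec2-1}

Let $h$ be a singular hermitian metric on a vector bundle $V$, and let $\theta$
be a smooth closed real $(1,1)$-form. We write $\Theta_h\succeq-\theta$ if
$\log|u|^2_{h^\vee}$ is $\theta$-psh for every local holomorphic section $u$ of
$V^\vee$. This condition passes to pull-backs by dominant maps, to the target of
a generically surjective morphism, to $\sO_{\PP(V)}(1)$, and (with $p\theta$ in
place of $\theta$) to $\Lambda^pV$. A metric satisfying it on a big open subset
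extends. See \cite[Section 2]{PT18}.

\begin{defi}
Let $W$ be a reflexive sheaf on a normal variety with a K\"ahler form $\omega$,
and let $\Lambda$ be a $\Q$-line bundle with a smooth curvature form $\theta$. We
say that $W\langle\Lambda\rangle$ is \emph{weakly positively curved} if, for
every $\ep>0$, there is a singular metric $h$ with
$\Theta_h\succeq-\theta-\ep\omega$ on the locally free locus of $W$ in the smooth
part of the variety. Taking $\Lambda=0$ or $W=\sO$ defines the notion for $W$ and
for $\Lambda$.
\end{defi}

\begin{theo}[\cite{BP10,PT18,HPS18}]\label{thm-pos}
Let $p\colon Z\to S$ be a projective fibration of connected complex manifolds.
Let $(M,h)$ be a singular hermitian line bundle on $Z$ with curvature
$\ge-p^*\theta$, where $\theta$ is a smooth closed form. Let $k\ge1$, and assume
that $V:=p_*\sO_Z(kK_{Z/S}+M)$ is non-zero. Let $\Sigma$ be the set of regular
values $s$ of $p$ near which $h^0(Z_s,kK_{Z_s}+M)$ is constant, and for which
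\[
\int_{Z_s}|u|_h^{2/k}<\infty\qquad\text{for all }u\in H^0(Z_s,kK_{Z_s}+M).
\]
If $\Sigma\ne\emptyset$, then $V$ has a singular metric $H$ with
$\Theta_H\succeq-\theta$, and the local weights of $\det H$ are finite at every
point of $\Sigma$.
\end{theo}

\begin{proof}
We explain how this is read off from the references. They treat $\theta=0$, which
is enough: the constructions are local on $S$ and commute with multiplication of
$h$ by a positive function on $S$.

By \cite[Theorem 0.1]{BP10}, the bundle $kK_{Z/S}+M$ has a semi-positive metric
$h_B$ whose restriction to $Z_s$, for $s\in\Sigma$, is the $k$-Bergman kernel
metric. Thus $|u|_{h_B}$ is bounded on $Z_s$ for every $u$ as above. For the
semi-positive metric $h_1=h_B^{(k-1)/k}h^{1/k}$ on $(k-1)K_{Z/S}+M$, we get
$\int_{Z_s}|u|^2_{h_1}<\infty$. By the Ohsawa--Takegoshi theorem, the subsheaf
$p_*(\sO_Z(kK_{Z/S}+M)\otimes\cI(h_1))$ equals $V$ near $s$. Its $L^2$ metric is
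positively curved by \cite[Theorem 3.3.5]{PT18} and \cite[Theorem 21.1]{HPS18},
and at $s$ it is given by these finite integrals. It induces the required metric
on $V$.
\end{proof}

\subsection{Numerically flat vector bundles}\label{Sec2-2}

We call a vector bundle \emph{numerically flat} if it has a filtration by
subbundles with hermitian flat quotients. On a compact K\"ahler manifold this is
equivalent to nefness of the bundle and of its dual \cite{DPS94}.

\begin{theo}[{\cite[Section 3]{Sim92}, \cite{Den21}}]\label{thm-simpson}
Numerically flat bundles on a compact K\"ahler manifold carry canonical flat
holomorphic connections, whose monodromy has unitary composition factors. These
connections are compatible with tensor products, and every holomorphic morphism
between numerically flat bundles is parallel.
\end{theo}

Let $W$ be a reflexive sheaf on a normal compact K\"ahler variety $(X,\omega)$ of
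dimension $n$. Choose a resolution $\pi\colon\Gamma\to X$ on which
$\pi^*(W^\vee)/\text{torsion}$ is locally free. Let $W'$ be the dual of this
bundle, and put $\deg W:=c_1(W')\cdot\pi^*\omega^{n-1}$.

Suppose that $h$ is a metric on $W$ with $\Theta_h\succeq-\ep\omega$. Psh
functions extend across codimension two on normal spaces, so local sections of
$W^\vee$ have locally bounded norm. Hence $h$ extends to $W'$, with
$\Theta_h\succeq-\ep\pi^*\omega$. Since $\pi^*\omega^{n-1}$ vanishes on
exceptional divisors, we obtain
\begin{equation}\label{eq-deg}
\deg W=\int_{X_{\rm reg}}\Theta_{\det h}\wedge\omega^{n-1}.
\end{equation}
In particular, weakly positively curved sheaves have non-negative degree.

Criteria like the next one appear in \cite{CCM21,HP19} for projective varieties
and in \cite{Wu22} for K\"ahler manifolds, and a singular K\"ahler version is used
in \cite{MWWZ}. We give a direct proof of the form needed here. Its first step is
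a limiting argument in the spirit of Uhlenbeck--Yau, and its second step adapts
\cite[Proposition 1.16]{DPS94}.

\begin{prop}\label{prop-flat}
Let $(X,\Delta)$ be a K\"ahler klt pair with $X$ maximally quasi-\'etale. A
weakly positively curved reflexive sheaf $W$ on $X$ with $\deg W=0$ is a
numerically flat vector bundle.
\end{prop}

\begin{proof}
We use induction on $r=\rank W$, the case $r=0$ being trivial. Let $g_\ep$ be the
metric on $W'^\vee$ dual to a metric on $W$ with curvature $\succeq-\ep\omega$.

\smallskip
\emph{Step 1: a hermitian flat subsheaf.}
Let $p\colon P\to\Gamma$ be the bundle of lines in $W'^\vee$, and fix a smooth
metric $g_0$ on $W'^\vee$. For $\ep\le1$, the functions $w_\ep=\log(g_\ep/g_0)$
on $P$ are $\omega_P$-psh for a fixed K\"ahler form $\omega_P$. Rescale $g_\ep$
so that $\sup_Pw_\ep=0$. Along a subsequence $\ep\to0$, the $w_\ep$ converge
almost everywhere to a quasi-psh function $w\not\equiv-\infty$.

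We have $g_\ep\le g_0$. For a local section $u$ and a local potential $\chi$ of
$\pi^*\omega$, the functions $|u|^2_{g_\ep}e^{\ep\chi}$ are therefore psh and
locally uniformly bounded. By polarization, we may assume that $g_\ep$ converges
almost everywhere to a semi-positive hermitian form $g$. Then $w=\log(g/g_0)$, and
so $g\neq0$, almost everywhere. Redefine $g$ at each point as the limit of its
averages over small balls. Then $\log|u|_g^2$ is psh or identically $-\infty$ for
every local holomorphic section $u$.

We claim that $\ker g$ is holomorphic. Let $Z\subset P$ be the zero set of
$\cI(rw)$. By Fubini's theorem and the Ohsawa--Takegoshi theorem, for almost every
$x\in\Gamma$ the fiber $Z_x$ is the set where $e^{-rw}|_{P_x}$ is not locally
integrable. This is the linear subspace of lines in $\ker g(x)$. By generic base
change, the coherent subsheaf $p_*(\cI_Z\otimes\sO_P(1))\subset W'$ has fiber
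$(\ker g(x))^\perp\ne0$ at almost every $x$.

Let $\cH\subset W$ be the corresponding saturated subsheaf, and put $Q=W/\cH$. On
the big open set where $\cH$ is a subbundle, $g$ descends to a singular metric on
$\cH^\vee$. Local sections of $\cH^\vee$ lift to $W^\vee$, so the dual metric on
$\cH$ has curvature $\succeq0$. The sheaf $Q^{\vee\vee}$ is weakly positively
curved. Both degrees are non-negative and their sum is zero, so both vanish.

By \eqref{eq-deg}, the metric on $\det\cH$ is flat. A positively curved singular
metric with flat determinant is smooth and flat; this local statement is proved
in \cite[Theorem 5.2]{CP17} and \cite[Lemma 3.5]{HIM22}. By (K4) and reflexivity,
$\cH$ is a hermitian flat vector bundle on $X$. By induction, $Q^{\vee\vee}$ is a
numerically flat vector bundle.

\smallskip
\emph{Step 2: $Q=Q^{\vee\vee}$.}
We may assume that $q=\rank Q>0$. Let $\tau\colon\det Q^\vee\to\Lambda^qW^\vee$
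be the natural map on the locally free locus. Using $g_\ep$ and the flat metric on
$\det Q^\vee$, we obtain a $q\ep\omega$-psh function $v_\ep=\log|\tau|^2$ on $X$.
As $\Gamma$ is compact, the Lelong numbers of $\pi^*v_\ep$ are $O(\ep)$.

Let $\nu\colon\widehat U\to U\subset X$ be a finite Galois quasi-\'etale chart
with $\widehat U$ smooth, and let $\widehat W$ be the reflexive pull-back of $W$.
It is locally free outside codimension three. Suppose that
$\widehat W\to\nu^*Q^{\vee\vee}$ is not surjective at a point $\hat x$ where
$\widehat W$ is locally free. Then $\nu^*\tau$ vanishes at $\hat x$, so
$\nu^*v_\ep\le\log|z-\hat x|^2+O(1)$. Since $\nu$ is finite, it follows that
$v_\ep\le c\log|x-\nu(\hat x)|^2+O(1)$ in a local embedding of $U$, with $c>0$
independent of $\ep$. For small $\ep$ this contradicts the bound on Lelong
numbers.

Taking invariants and using (K1), we see that the support of $Q^{\vee\vee}/Q$ has
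codimension at least three. If it is non-empty, localize a stalk at a minimal
prime of the support. There $Q$ has depth one. But $\cH$ has depth at least three
because $X$ is Cohen--Macaulay, and $W$ has depth at least two, so $Q=W/\cH$ has
depth at least two. This contradiction shows that $Q=Q^{\vee\vee}$, and the
proposition follows.
\end{proof}

\subsection{Volumes on certain flat fiber bundles}\label{Sec2-3}

Let $Z$ be a compact K\"ahler manifold of dimension $d$, with a K\"ahler class
$\eta$. Let $G\subset\GL(V)$ be a closed algebraic subgroup, and let
$\pi_1(Z)\to G$ be a representation whose composition factors on $V$ are unitary.
Let $F'$ be a smooth projective $G$-variety of dimension $e$, with a
$G$-linearized very ample line bundle $H$. Put
\[
f\colon M:=(\widetilde Z\times F')/\pi_1(Z)\longrightarrow Z .
\]
Linearized line bundles and invariant divisors on $F'$ induce line bundles and
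divisors on $M$, which we denote by the same letters.

\begin{lemm}\label{lem-bundle}
Let $\Lambda$ be a $G$-linearized line bundle on $F'$.
\begin{enumerate}
\item We have $f_*(c_1(\Lambda)^{e+i})=0$ for $i>0$. If $\Lambda$ is globally
generated on $F'$, then it is nef on $M$.
\item If $\Lambda$ is pseudo-effective on $F'$, then it is pseudo-effective on
$M$, and
\[
\vol_M(\Lambda+f^*\eta)=\binom{d+e}{d}\vol_{F'}(\Lambda)\,\eta^d .
\]
\item Suppose moreover that $(F',\Delta')$ is sub-klt, with $\Delta'$ invariant,
and that $a(E;F',\Delta')\ge t\sigma_E(\Lambda)$ for some $t>0$ and all $E$ over
$F'$. Then $a(E;M,\Delta')\ge t\sigma_E(\Lambda)$ for all $E$ over $M$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The bundles $R^jf_*\sO_M(\ell\Lambda)$ are flat, so their Chern characters
vanish in positive degree. Taking the leading term in $\ell$ in the
Grothendieck--Riemann--Roch formula gives the first claim. Every
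finite-dimensional rational $G$-module is a subquotient of a sum of tensor
products of $V$ and $V^\vee$, so its composition factors under $\pi_1(Z)$ are
unitary. Thus $f_*\sO_M(\Lambda)$ is numerically flat, and in particular nef.
This gives the second claim.

(2) Let $\cJ_\ell=\cJ(\|\ell\Lambda+H\|)$ be the asymptotic multiplier ideal on
$F'$, and put $H_0=K_{F'}+(e+2)H$. The ideal $\cJ_\ell$ is invariant. Both $H_0$
and $\sO(\ell\Lambda+H_0)\otimes\cJ_\ell$ are globally generated, and
subadditivity gives $\ord_E\cJ_\ell\le\ell\sigma_E(\Lambda)$ for all $E$ over $F'$
\cite[Section 11.2]{Laz04}. Take an equivariant log resolution $F_\ell\to F'$ with
$\cJ_\ell\sO_{F_\ell}=\sO(-B_\ell)$, and let $M_\ell\to M$ be the associated
modification. By (1),
\[
P_\ell:=\ell\Lambda+H_0-B_\ell
\]
is nef on $M_\ell$. Letting $\ell\to\infty$, we see that $\Lambda$ is
pseudo-effective on $M$.

Every closed positive current on $F_\ell$ in the class $\ell\Lambda$ dominates
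$[B_\ell]$. By restriction to almost every fiber, the same holds on $M_\ell$ for
the class $\ell\Lambda+\ell f^*\eta$. Hence
\begin{gather*}
\vol_{F'}(\ell\Lambda)\le(P_\ell|_{F_\ell})^e\le\vol_{F'}(\ell\Lambda+H_0),\\
\vol_M(\ell\Lambda+\ell f^*\eta)\le(P_\ell+\ell f^*\eta)^{d+e}
\le\vol_M(\ell\Lambda+H_0+\ell f^*\eta).
\end{gather*}
By (1), the middle term of the second line is
$\binom{d+e}{d}(P_\ell|_{F_\ell})^e\,\ell^d\eta^d$. We divide by $\ell^{d+e}$ and
conclude by continuity of the volume.

(3) Choose $F_\ell$ to be a log resolution of $\Delta'$ as well, and let
$\Delta_\ell$ be the crepant boundary on it. The divisor
$\Delta_\ell+(t/\ell)B_\ell$ has normal crossings and coefficients at most one,
on $F_\ell$ and hence on $M_\ell$. For every $E$ over $M$ we get
\[
a(E;M,\Delta')\ge(t/\ell)\ord_EB_\ell\ge t\,\sigma_E(\Lambda+H_0/\ell).
\]
We conclude by lower semicontinuity of $\sigma_E$ \cite{Bou04}.
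\end{proof}

The following well-known example shows that the hypothesis of our theorems cannot
be relaxed to $t=1$, nor replaced by a condition on the fiber alone.

\begin{ex}\label{ex}
Let $H$ be a very ample line bundle on an abelian variety $Y$ of dimension
$d\ge1$, and let $X=\PP(\sO_Y\oplus H)$. Let $S_\pm$ be the two disjoint sections
with normal bundles $\pm H$. Then $-K_X\sim S_-+S_+$, and $S_+$ is semi-ample and
big. Hence
\[
\sigma_E(-K_X)\le\ord_ES_-\le a(E;X,0)
\]
for every $E$. But $\nd(-K_X)=\kappa(-K_X)=d+1$, whereas $\nd(-K_{X_y})=1$.
\end{ex}

\section{Positivity of direct images for pseudo-effective anti-canonical divisors}\label{Sec3}

The following notation is fixed for the whole section.

\begin{set}\label{setting}
Let $(X,\Delta)$ be a K\"ahler klt pair of dimension $n$ that is potentially klt
along its MRC fibration $\psi$. Take $\pi\colon\Gamma\to X$ and
$\varphi\colon\Gamma\to Y$ as in (K5), fix a K\"ahler form $\omega_Y$ on $Y$, and
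put $e=n-\dim Y$. By Hironaka's flattening theorem, we choose $Y$ so that
\begin{equation}\label{eq-equi}
\text{every vertical prime divisor of $X$ dominates a prime divisor of $Y$.}
\end{equation}
We choose $\pi$ to be a log resolution of $(X,\Delta)$ for which there is an
effective exceptional divisor $\Xi_0$ with $-\Xi_0$ $\pi$-ample. Write
\[
K_\Gamma+\Delta^+-\Delta^-=\pi^*(K_X+\Delta),
\]
where $\Delta^\pm$ are effective without common components. The divisor
$\Delta^-$ is $\pi$-exceptional. We identify the components of $\Delta$ with
their strict transforms.

Let $\Xi$ be the sum of the vertical $\pi$-exceptional prime divisors. Let
$Y_0\subset Y$ be the complement of the finitely many prime divisors $P$ that are
not dominated by a divisor of $X$. By \eqref{eq-equi}, $\varphi^*P$ is
$\pi$-exceptional for each such $P$. For a line bundle or sheaf $V$ on $Y$, put
$\deg V:=\varphi^*c_1(V)\cdot\pi^*\omega^{n-1}$, where $\omega$ is the class
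chosen in the next lemma.
\end{set}

The construction in that lemma is the one behind the projectivity criterion of
Claudon--H\"oring \cite{ClH24}, which is also used in \cite{MWWZ}.

\begin{lemm}\label{lem-pol}
There are a K\"ahler class $\omega$ on $X$, a class $\alpha\in H^{1,1}(Y,\R)$ and
a line bundle $L$ on $\Gamma$ such that
\begin{equation}\label{eq-L}
c_1(L)=\pi^*\omega-\varphi^*\alpha,
\end{equation}
and such that, over a small ball around a general point of $Y$, the bundle $L$ is
the pull-back of a $\psi$-ample line bundle $A$. Moreover, $bL-\Xi_0$ is
$\varphi$-ample for $b\gg0$.
\end{lemm}

\begin{proof}
For $\beta\in H^2(X,\R)$, the $(1,1)$-part of $\pi^*\beta$ vanishes on the curves
contracted by $\pi$. By (K3) and (K5), we can write
\[
\pi^*\beta=\pi^*\omega+\varphi^*(\gamma+\bar\gamma),\qquad\gamma\in H^{2,0}(Y),
\]
where $\omega$ depends linearly on $\beta$. Take $\beta$ rational and close to a
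K\"ahler class. Then $\omega$ is K\"ahler, and $v=(\pi^*\beta)^e\cdot\Gamma_y$ is
a positive rational number. By the projection formula, the rational class
$\beta_Y=\varphi_*(\pi^*\beta^{e+1})/((e+1)v)$ has $(2,0)$-part $\gamma$. Thus
$\pi^*\beta-\varphi^*\beta_Y$ has type $(1,1)$. After scaling, $\beta$ and
$\beta_Y$ are integral classes, and there is a line bundle $L$ with
$c_1(L)=\pi^*\beta-\varphi^*\beta_Y$ in $H^2(\Gamma,\Z)$. This gives
\eqref{eq-L}.

Let $U$ be a small ball around a general point of $Y$. The structure sheaves of
$\varphi^{-1}(U)$ and $\psi^{-1}(U)$ have no higher cohomology, by rational
connectedness and (K1). So the Picard groups of these spaces equal
$H^2(\,\cdot\,,\Z)$. Hence $L=\pi^*A$ over $U$, where $c_1(A)=\beta$. On the
fibers this class is K\"ahler, so $A$ is $\psi$-ample. Finally,
$b\pi^*\omega-\Xi_0$ is a K\"ahler class for $b\gg0$, which gives the last
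assertion.
\end{proof}

\begin{lemm}\label{lem-cur}
There is a number $t_0>1$ with the following property. For every $\ep>0$, there
is a closed positive current $T_\ep\in\pi^*(c_1(N)+\ep\omega)$ with analytic
singularities such that, for general $y\in Y$,
\begin{equation}\label{eq-fiber}
t_0\,\nu_E(T_\ep|_{\Gamma_y})<a(E;X_y,\Delta_{X_y})
\quad\text{for all prime divisors $E$ over $X_y$.}
\end{equation}
\end{lemm}

\begin{proof}
Fix $1<t_0<t$ and a K\"ahler form $\omega_\Gamma$ in the class
$b\pi^*\omega-\Xi_0$. A current $T$ with minimal singularities in
$\pi^*(c_1(N)+\frac\ep2\omega)$ satisfies $\nu_E(T)\le\sigma_E(N)$ for all $E$.
For any $\delta>0$, Demailly's regularization theorem \cite{Dem92} gives a
current $T'\ge-\delta\omega_\Gamma$ in the same class, with analytic
singularities and less singular than $T$. For small $\delta$, put
\[
T_\ep=T'+\delta(\omega_\Gamma+[\Xi_0])+(\tfrac\ep2-\delta b)\pi^*\omega .
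\]
Since $(X,\Delta)$ is klt, we have $\ord_E\Xi_0\le Ca(E)$ for a constant $C$. For
horizontal $E$ and small $\delta$, it follows that
$\nu_E(T_\ep)\le(1/t+C\delta)a(E)<a(E)/t_0$. Now take a log resolution of the
singularities of $T_\ep$ and of the boundary, and restrict it to a general fiber.
\end{proof}

We fix a sequence of numbers $\ep\to0$, and a very general point $y\in Y$ with
the following properties. Put $(F,\Delta_F):=(X_y,\Delta_{X_y})$.
\begin{itemize}
\item $y$ is a regular value of $\varphi$, and $\Gamma_y$ meets no vertical
component of $\Delta^++\Xi$. The map $\Gamma_y\to F$ is a log resolution of
$(F,\Delta_F)$, and $\Delta^-|_{\Gamma_y}$ is exceptional.
\item Inequality \eqref{eq-fiber} holds for every $\ep$ in the sequence. In
particular, $(F,\Delta_F)$ is potentially klt.
\item For every line bundle in the group generated by $L$ and by the components
of $\Delta^+$ and $\Exc(\pi)$, the dimension of the space of sections on the
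fibers is constant near $y$.
\end{itemize}
After replacing $L$, $\omega$ and $\alpha$ by a common multiple, we may also
assume the following.
\begin{enumerate}
\item[(L1)] Over a neighborhood of $y$, the bundle $A$ is $\psi$-very ample, its
relative section ring is generated in degree one, and each component of $\Delta$
is cut out by sections of $A$.
\item[(L2)] On $\Gamma\setminus\Exc(\pi)$, the local sections of
$\varphi_*\sO(L)$ generate $L$ and separate the points of each fiber.
\end{enumerate}
Property (L2) comes from the relative ampleness of $bL-\Xi_0$. All these
properties persist when $L$ is replaced by a positive multiple, or twisted by a
line bundle from $Y$.

\begin{lemm}[{cf.\ \cite[Section 3]{CCM21}}]\label{lem-stab}
For a line bundle $M$ on $\Gamma$, the increasing sequence of reflexive sheaves
$(\varphi_*\sO(M+j\Xi))^{\vee\vee}$ is stationary on $Y_0$.
\end{lemm}

\begin{proof}
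By reflexivity, it is enough to work over a small ball $U$ around a general point
of each of the finitely many prime divisors $P\subset\varphi(\Xi)$ that meet
$Y_0$. There are none if $e=0$, so assume $e\ge1$. Over $U$, write
$\varphi^*P=\sum m_iQ_i$, where $Q_0$ is not $\pi$-exceptional. Fix a
$\varphi$-very ample line bundle $H$. For a divisor $B$ on $\varphi^{-1}(U)$, put
$(B,Q_l)=B\cdot H^{e-1}\cdot(Q_l)_p$, where $(Q_l)_p$ is the fiber of $Q_l$ over
a general point $p\in P$. The numbers $(Q_i,Q_l)$ are intersection numbers in a
fiber of a surface fibered over a disc. By Zariski's lemma, they form a symmetric
matrix whose kernel is spanned by $(m_i)$.

Regard a non-zero section of $M+j\Xi$ over $U$ as a meromorphic section of $M$,
and let $n_i$ be its order along $Q_i$. The rest of its divisor is effective, so
$\sum_in_i(Q_i,Q_l)\le(M,Q_l)$ for every $l$. The left hand sides have sum zero
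with weights $m_l$, so they are also bounded from below. Hence the differences
$n_i/m_i-n_0/m_0$ are bounded independently of the section and of $j$. Since
$n_0\ge0$, the pole orders are bounded.
\end{proof}

We let $V(M)$ be the sheaf $(\varphi_*\sO(M+j\Xi))^{\vee\vee}$ on $Y$ for some
large $j$. Its restriction to $Y_0$ and its degree do not depend on $j$. If it is
non-zero, we put
\[
\mu(M):=\frac{1}{\rank V(M)}\det V(M).
\]

\begin{prop}\label{prop-key}
Let $\ell,\ell'$ be positive integers, let $D$ be zero or a component of
$\Delta$, and put $r=\rank V(\ell L)$. There is a rational number $k'>0$ such
that, with
\[
\Lambda:=\frac{\ell}{\ell'}\,\mu(\ell'L-D)-\mu(\ell L)-k'K_Y,
\]
the twisted sheaf $V(\ell L)^\vee\langle\mu(\ell L)+(r+1)\Lambda\rangle$ is
weakly positively curved on $Y_0$. In particular, $\Lambda$ is weakly positively
curved on $Y_0$.
\end{prop}

\begin{proof}
\emph{Step 1: the universal divisor.}
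Take $j$ large, and let $Y_1\subset Y_0$ be the big open set where
$\varphi_*\sO(\ell L+j\Xi)$ is locally free. On $Y_1$ this sheaf equals
$V:=V(\ell L)$. Let $q\colon S\to Y_1$ be the bundle of lines in $V$, and let
$p\colon Z=\Gamma\times_YS\to S$ be the projection. The space $Z$ is smooth
because $q$ is smooth. We omit pull-backs from the notation.

The inclusion $\sO_S(-1)\subset q^*V$ defines a divisor $\cD$ on $Z$, in the
linear system of $\ell L+j\Xi+\sO_S(1)$. For $s\in S_y$, its restriction $\cD_s$
to $Z_s=\Gamma_y$ is the member of $|\ell L|_{\Gamma_y}|$ corresponding to $s$.
These members have bounded multiplicities and $(F,\Delta_F)$ is klt. So there is a
constant $C$ such that
\[
\ord_E\cD_s\le C\,a(E;F,\Delta_F)\qquad\text{for all }s\in S_y
\text{ and all $E$ over $F$}.
\]
Fix an integer $k>0$, independent of $\ep$, such that $k\Delta^\pm$ are integral
and
\begin{equation}\label{eq-k}
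\frac1{t_0}+\frac{C\ell'}{k}<1 .
\end{equation}

\smallskip
\emph{Step 2: a metric on $\sO_S(1)$.}
Define a line bundle $M$ on $\Gamma$ by
\[
kK_{\Gamma/Y}+M=\ell'L-D+k\Delta^-+\ell'j\,\Xi .
\]
Since $-K_\Gamma=\pi^*N+\Delta^+-\Delta^-$, we have
\[
M\equiv k\pi^*N+(k\Delta^+-D)+\ell'L+\ell'j\,\Xi+kK_Y .
\]
Take $\ep$ in our sequence with $k\ep<\ell'$, and put $c=(\ell'-k\ep)/\ell$.
Consider the closed positive current
\[
R:=kT_\ep+[k\Delta^+-D]+(\ell'-c)j\,[\Xi]+c\,[\cD]
\]
on $Z$. Choose smooth forms on $Y$ representing $\alpha$, $c_1(K_Y)$ and
$c_1(\mu(\ell'L-D))$, and call them $\alpha$, $\kappa$ and $\mu'$. Let $\xi$ be
the curvature form of a smooth metric on $\sO_S(1)$.

By \eqref{eq-L}, the first three terms of $R$ form a current on $\Gamma$ in the
class $M-c(\ell L+j\Xi)+k\ep\alpha-k\kappa$. We apply the $dd^c$-lemma on
$\Gamma$ to this current, and use the section defining $\cD$ for the last term.
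This gives a singular metric $h$ on $M$ over $Z$ with curvature
\[
R-p^*\theta,\qquad\text{where }\ \theta:=c\,\xi+k\ep\alpha-k\kappa .
\]

We check that every $s\in S_y$ belongs to the set $\Sigma$ of Theorem
\ref{thm-pos}. Let $u$ be a section of $kK_{Z_s}+M$ on $Z_s=\Gamma_y$. It vanishes
along $k\Delta^-|_{\Gamma_y}$, because $L|_{\Gamma_y}$ is pulled back from $F$ and
$\Delta^-|_{\Gamma_y}$ is exceptional. By \eqref{eq-fiber} and \eqref{eq-k},
\[
\nu_E(T_\ep|_{\Gamma_y})+\frac ck\ord_E\cD_s<a(E;F,\Delta_F)
\qquad\text{for all $E$ over $F$}.
\]
All singularities involved are analytic. Computing on a log resolution, we get
$\int_{Z_s}|u|_h^{2/k}<\infty$.

The same vanishing along $k\Delta^-$ holds on all general fibers. By flat base
change, $p_*\sO_Z(kK_{Z/S}+M)$ is therefore a subsheaf of $q^*V(\ell'L-D)$, and
the two agree near $S_y$. They are non-zero by (L1). We apply Theorem
\ref{thm-pos}, take determinants, and divide by $c$ times the rank. The result is
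a singular metric $h_S$ on $\sO_S(1)$ with curvature
\begin{equation}\label{eq-hS}
\Theta_{h_S}\ge-\frac1c\,q^*(\mu'+k\ep\alpha-k\kappa),
\end{equation}
whose local weights are finite at every point of $S_y$.

\smallskip
\emph{Step 3: a hermitian metric on $V^\vee$.}
As in \cite{Ber09}, we use the identity
\[
q_*\big(K_{S/Y_1}\otimes\sO_S(r+1)\big)=V^\vee\otimes\det V^\vee .
\]
The restriction of $h_S$ to $S_y$ has finite weights, hence zero Lelong numbers.
So all its powers are locally integrable, and Theorem \ref{thm-pos} applies to
$q$ and $h_S^{r+1}$, with exponent one. By \eqref{eq-hS}, it gives a metric on
$V^\vee\otimes\det V^\vee$ with curvature
\[
\succeq-\frac{r+1}{c}\,(\mu'+k\ep\alpha-k\kappa).
\]
As $\ep\to0$, this form converges uniformly on $Y$ to
$-(r+1)\frac{\ell}{\ell'}(\mu'-k\kappa)$. Since $\det V=r\mu(\ell L)$, the first
assertion follows with $k'=k\ell/\ell'$. The determinant of the twisted sheaf is
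$r(r+1)\Lambda$, which gives the second.
\end{proof}

We can now prove the result of this section that is used in the sequel.

\begin{prop}\label{prop-main}
We have $\deg K_Y=0$, and $\Delta$ is horizontal. Moreover, $L$ can be chosen so
that the sheaves $V(\ell L)^\vee$, for $\ell\ge1$, and $V(L-D)^\vee$, for $D$ a
component of $\Delta$, have degree zero and are weakly positively curved on
$Y_0$.
\end{prop}

\begin{proof}
In this proof, ``positive'' means weakly positively curved on $Y_0$. Let
$\omega_\Gamma$ be as in the proof of Lemma \ref{lem-cur}. On
$\Gamma\setminus\Exc(\pi)$ we have $\omega_\Gamma=b\pi^*\omega+dd^c\chi$ for a
smooth function $\chi$, and $\omega_\Gamma$ dominates a positive multiple of
$\varphi^*\omega_Y$. Together with \eqref{eq-equi}, this shows that
\begin{equation}\label{eq-transfer}
V\text{ is positive}\ \Longrightarrow\
(\pi_*\varphi^*V)^{\vee\vee}\text{ is weakly positively curved on }X .
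\end{equation}
In particular, positive sheaves have non-negative degree.

Recall that $K_Y$ is pseudo-effective. Proposition \ref{prop-key} with
$\ell=\ell'$ and $D=0$ shows that $-K_Y$ is positive, so $\deg K_Y=0$. Adding
multiples of $K_Y$ in that proposition, we also find that
\begin{equation}\label{eq-two}
V(\ell L)^\vee\langle\mu(\ell L)\rangle\quad\text{and}\quad
\frac{\mu(\ell'L-D)}{\ell'}-\frac{\mu(\ell L)}{\ell}\quad\text{are positive.}
\end{equation}
In particular, both of $\pm(\mu(\ell L)-\ell\mu(L))$ are positive.

Replace $L$ by $r_1L-\varphi^*\det V(L)$, where $r_1=\rank V(L)$, and change
$\omega$ and $\alpha$ accordingly. Then both of $\pm\mu(\ell L)$ are positive for
every $\ell$, and \eqref{eq-two} remains valid. Hence $V(\ell L)^\vee$ is
positive of degree zero.

Let $D$ be a component of $\Delta$. The map $V(L)^\vee\to V(L-D)^\vee$ is
generically surjective, so $V(L-D)^\vee$ is positive. By \eqref{eq-two},
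$\deg V(L-D)\ge0$. This degree is therefore zero.

Suppose that $D$ is vertical, and let $P=\varphi(D)$. Then $V(L-D)\subset V(L)$
have the same rank, and by (L2) they differ along $P$. Since $\varphi^*P$ contains
$D$, we have $\deg P>0$. So $\deg V(L-D)<0$, which is a contradiction.
\end{proof}

\section{Structure of rationally connected fibrations}\label{Sec4}

\subsection{The maximally quasi-\'etale case}

\begin{theo}\label{thm-mqe}
In Setting \ref{setting}, assume that $X$ is maximally quasi-\'etale. Then
statement $(3)$ of Theorem \ref{thm-str} holds with $\widehat X=X$.
\end{theo}

\begin{proof}
\emph{Step 1: a locally constant model.}
Take $L$ as in Proposition \ref{prop-main}, and put
\[
W_\ell=(\pi_*\varphi^*V(\ell L))^{\vee\vee},\qquad
W_D=(\pi_*\varphi^*V(L-D))^{\vee\vee}.
\]
By \eqref{eq-transfer} and Proposition \ref{prop-flat}, their duals are
numerically flat vector bundles on $X$, and hence so are these sheaves. The
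multiplication maps $W_\ell\otimes W_{\ell'}\to W_{\ell+\ell'}$ and the
inclusions $W_D\to W_1$ are defined on big open sets, so they extend to $X$. By
Theorem \ref{thm-simpson}, their pull-backs to $\Gamma$ are morphisms of local
systems. Put
\[
\Pi:=\pi_1(X)=\pi_1(\Gamma)=\pi_1(Y).
\]
We obtain a flat graded algebra $\bigoplus_\ell\overline V_\ell$ on $Y$ with
$\varphi^*\overline V_\ell=\pi^*W_\ell$, together with flat subbundles
$\overline V_D\subset\overline V_1$.

We compare $\overline V_\ell$ with $V(\ell L)$. By \eqref{eq-equi}, there is a big
open set $X_1\subset X$ over which $\pi$ is an isomorphism, and on which $\psi$
is a flat morphism into the locally free locus of $V(\ell L)|_{Y_0}$. On $X_1$ we
have $\psi^*\overline V_\ell\cong\psi^*V(\ell L)$. A general fiber of $\psi$ is
normal and compact, and meets $X_1$ in a big open set. So this isomorphism is
constant along general fibers. As $\psi|_{X_1}$ is open, the isomorphism descends
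to $\psi(X_1)$, by the Riemann extension theorem. By reflexivity,
$\overline V_\ell\cong V(\ell L)$ on $Y_0$, compatibly with multiplication. In the
same way, $\overline V_D\cong V(L-D)$ on $Y_0$.

Thus $\Pi$ acts on the graded ring $\bigoplus_\ell H^0(F,\ell A)$, with unitary
composition factors, and it preserves the subspaces $H^0(F,A-D|_F)$. By (L1), it
acts on $(F,\Delta_F)$. We get a locally constant fibration with numerically flat
monodromy
\[
f\colon(X',\Delta'):=\big(\widetilde Y\times(F,\Delta_F)\big)/\Pi\longrightarrow Y,
\qquad X'\subset\PP(\overline V_1).
\]
It is isomorphic to $(X,\Delta)$ over a neighborhood of $y$. The sections of $L$
define a bimeromorphic map $X\dashrightarrow X'$ over $Y$. By (L2), this map is
injective on a big open set, and there it pulls $\sO_{X'}(1)$ back to $L$. In
particular, it contracts no divisor. The class $\zeta=c_1(\sO_{X'}(1))$ is nef.
Lemma \ref{lem-bundle}~(1), applied to an equivariant resolution of $F$, gives
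$f_*\zeta^{e+1}=0$.

\smallskip
\emph{Step 2: decomposition of the K\"ahler class.}
We modify $Y$, and pull back $X'$, so that the graph $Z\subset X\times X'$ of this
map is flat over $Y$. We then modify $\Gamma$ so that it has a morphism
$g\colon\Gamma\to X'$. Property \eqref{eq-equi} is preserved. The bundles $L$ and
$g^*\sO_{X'}(1)$ are identified over a big open subset of $X$ and near
$\Gamma_y$. So \eqref{eq-L} becomes
\begin{equation}\label{eq-B}
\pi^*\omega=g^*\zeta+\varphi^*\alpha+B,
\end{equation}
where $B$ is a vertical $\pi$-exceptional divisor.

The vertical prime divisors of $X'$ are the sets $f^{-1}(P)$. If $P$ is dominated
by a divisor of $X$, then that divisor is the strict transform of $f^{-1}(P)$,
and it does not occur in $B$. For the other $P$, the divisor $\varphi^*P$ is
$\pi$-exceptional. Moving multiples of these into $\varphi^*\alpha$, we may assume
that $B$ is exceptional for both $\pi$ and $g$.

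Multiply \eqref{eq-B} by $g^*\zeta^e$ and push forward to $Y$. Since $g_*B=0$ and
$f_*\zeta^{e+1}=0$, we get
$(A^e\cdot F)\,\alpha=\varphi_*(\pi^*\omega\cdot g^*\zeta^e)$. For a curve
$C\subset Y$, let $Z_C$ be its flat pull-back to $Z$, which is an effective
$(e+1)$-cycle. As $\omega$ and $\zeta$ are nef,
\[
(A^e\cdot F)\ \alpha\cdot C=\omega\cdot\zeta^e\cdot Z_C\ge0 .
\]
By \eqref{eq-B}, the divisor $B$ is non-negative on the curves contracted by $g$,
and $-B$ is non-negative on the curves contracted by $\pi$. The negativity lemma
gives $B\le0$ and $B\ge0$. Hence $B=0$.

It follows that $\pi$ contracts every curve contracted by $g$. The fibers of a
proper bimeromorphic morphism of normal spaces are connected by chains of curves.
So $\pi$ factors through a morphism $\rho\colon X'\to X$, and
\[
\rho^*\omega=\zeta+f^*\alpha .
\]
Both terms on the right are non-negative on curves.

\smallskip
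\emph{Step 3: descent to $X$.}
We pass to universal covers, as in the descent argument of \cite{MWWZ}, which
extends \cite[Lemma 7.5]{BGL22}. Lift $\rho$ to a proper $\Pi$-equivariant map
$\tilde\rho\colon\widetilde Y\times F\to\widetilde X$. The class $\zeta$ lifts to
the pull-back of the ample class $A$ from $F$. So the compact curves contracted by
$\tilde\rho$ are exactly the curves $C\times\{z\}$ with $\alpha\cdot C=0$. This
condition does not depend on $z\in F$.

Let $\tilde\tau\colon\widetilde Y\to\widetilde Y'$ be the Stein factorization of
the restriction of $\tilde\rho$ to one slice $\widetilde Y\times\{z\}$. Then
$\tilde\rho$ and $\tilde\tau\times{\rm id}_F$ are proper surjections onto normal
spaces, with the same connected fibers. Hence
$\widetilde X\cong\widetilde Y'\times F$.

The group $\Pi$ permutes the fibers of $\tilde\tau$, so it acts on
$\widetilde Y'$, and its action on the product is diagonal. The action on
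$\widetilde Y'$ is properly discontinuous because $F$ is compact. It is also free.
Indeed, every automorphism of the rationally connected variety $F$ has a fixed
point, by the holomorphic Lefschetz formula on an equivariant resolution, while
$\Pi$ acts freely on $\widetilde X$.

Thus $X\to Y':=\widetilde Y'/\Pi$ is locally constant, with the same monodromy as
$f$, and $\tilde\tau$ induces a bimeromorphic morphism $\tau\colon Y\to Y'$. The
divisors $\Delta$ and $\rho_*\Delta'$ are horizontal and agree over a
neighborhood of $y$, so they are equal. The fibration is therefore locally
constant for the pair. Its fiber is potentially klt by the choice of $y$.

\smallskip
\emph{Step 4: the base.}
The normal variety $Y'$ is the image of a K\"ahler variety under a proper flat
morphism, so it is K\"ahler \cite{Var89}. Since $K_X+\Delta$ is $\Q$-Cartier and
$(X,\Delta)$ is locally a product, $K_{Y'}$ is $\Q$-Cartier.

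Let $T\in c_1(K_Y)$ be a closed positive current. We have $\deg K_Y=0$ by
Proposition \ref{prop-main}. The modification of $Y$ in Step 2 does not affect
this, by \eqref{eq-equi}. So $\varphi^*T$ is supported on $\Exc(\pi)$. Hence $T$
is an effective $\R$-divisor, and none of its components is dominated by a divisor
of $X$. Since $X\to Y'$ is a fiber bundle, $T$ is $\tau$-exceptional.

Write $K_Y=\tau^*K_{Y'}+K_{Y/Y'}$. The exceptional divisor $T-K_{Y/Y'}$ has class
$\tau^*c_1(K_{Y'})$, so it is zero by the negativity lemma. Thus $c_1(K_{Y'})=0$
and $K_{Y/Y'}=T\ge0$, that is, $Y'$ has canonical singularities.
\end{proof}

\subsection{Proof of Theorem \ref{thm-str} and Corollary \ref{cor-smooth}}

\begin{proof}[Proof of Theorem \ref{thm-str}]
The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. Let $\nu\colon\widehat X\to X$ be as in (K4). Since $Y$ is
not uniruled, $\psi\circ\nu$ factors through the MRC fibration of $\widehat X$. So
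a divisor dominating the base of the latter also dominates $Y$. By
\eqref{eq-cover}, $(\widehat X,\nu^*\Delta)$ is potentially klt along its own MRC
fibration, and Theorem \ref{thm-mqe} applies. If $X$ is smooth, it is already
maximally quasi-\'etale. Then $Y'$ and $F$ are smooth, because $X$ is locally
their product.

$(3)\Rightarrow(2)$. Let $G\subset\GL(H^0(F,A))$ be the stabilizer of
$(F,\Delta_F)$. Let $F'\to F$ be a $G$-equivariant log resolution obtained by
blow-ups, with crepant boundary $\Delta_{F'}$. A multiple of
$N_F:=-(K_{F'}+\Delta_{F'})$ is naturally $G$-linearized. Let $Z\to Y'$ be a
K\"ahler resolution, and form $M\to Z$ as in Subsection \ref{Sec2-3}. Then $M$ is
a resolution of $\widehat X$. Since $c_1(K_{Y'})=0$, the pull-back of $N$ to $M$
has the class induced by $N_F$. It is pseudo-effective by Lemma
\ref{lem-bundle}~(2), and hence so is $N$. As $Y'$ is canonical, Lemma
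\ref{lem-bundle}~(3) gives
\[
a(E;\widehat X,\nu^*\Delta)\ge a(E;M,\Delta_{F'})\ge t\,\sigma_E(\nu^*N)
\]
for all $E$, where $t>1$ is a constant for $(F,\Delta_F)$. We conclude by
\eqref{eq-cover}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-smooth}]
The ideal $\cI(h)$ is trivial near a general fiber $X_y$, which is compact. By the
openness theorem \cite{Ber15}, so is $\cI(h^t)$ for some $t>1$. The center of any
horizontal divisor $E$ meets $X_y$. Hence
$a(E)\ge t\,\nu_E(\Theta_h)\ge t\,\sigma_E(-K_X)$, and Theorem \ref{thm-str}
applies. The remaining assertions follow from the Beauville--Bogomolov
decomposition of the base, since rationally connected manifolds are simply
connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm-nd}}

\begin{proof}[Proof of Theorem \ref{thm-nd}]
Take $\nu\colon\widehat X\to X$ and $\hat f\colon\widehat X\to Y'$ as in Theorem
\ref{thm-str}~(3), and keep the notation $F'$, $A$, $N_F$ from its proof. Let
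$X_*$ be either $X$ or a very general fiber $X_y$ of $\psi$. Every rational curve
that meets $X_*$ lies in $X_*$, and the fibers of $\hat f$ are rationally chain
connected. So an irreducible component of $\nu^{-1}(X_*)$ that dominates $X_*$ has
the form $\hat f^{-1}(Z_*)$, for a subvariety $Z_*\subset Y'$.

Let $Z\to Z_*$ be a K\"ahler resolution, of dimension $d$ and with K\"ahler class
$\eta$. Form $f\colon M\to Z$ with fiber $F'$, and put $e=\dim F'$. The induced
map $M\to X_*$ is generically finite and surjective, so it multiplies volumes by
its degree. On $M$ the class $N\equiv N_F$ is pseudo-effective, and Lemma
\ref{lem-bundle}~(2) gives
\[
\vol_M(A+f^*\eta+mN)=\binom{d+e}{d}\,\eta^d\,\vol_{F'}(A+mN_F)
\qquad\text{for all }m\ge0 .
\]
The classes $\omega$ and $A+f^*\eta$ are big on $M$. Choose $c\ge1$ such that
$c\omega-(A+f^*\eta)$ and $c(A+f^*\eta)-\omega$ are pseudo-effective. By
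monotonicity and homogeneity of the volume,
\[
c^{-(d+e)}\le\frac{\vol_M(\omega+mN)}{\vol_M(A+f^*\eta+mN)}\le c^{d+e}.
\]
Hence, for both choices of $X_*$, the ratio of $\vol_{X_*}(\omega+mN)$ to
$\vol_{F'}(A+mN_F)$ stays between two positive constants. This proves the volume
estimate, and with it the equality of numerical dimensions.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[BGL22]{BGL22} B. Bakker, H. Guenancia, C. Lehn, \emph{Algebraic
approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties},
Invent. Math. 228 (2022).

\bibitem[Ber09]{Ber09} B. Berndtsson, \emph{Curvature of vector bundles
associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

\bibitem[Ber15]{Ber15} B. Berndtsson, \emph{The openness conjecture and complex
Brunn--Minkowski inequalities}, Abel Symp. 10, Springer, 2015.

\bibitem[BP10]{BP10} B. Berndtsson, M. P\u aun, \emph{Bergman kernels and
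subadjunction}, arXiv:1002.4145.

\bibitem[Bou02]{Bou02} S. Boucksom, \emph{On the volume of a line bundle},
Internat. J. Math. 13 (2002).

\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on
compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi,
\emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem[BC16]{BC16} Y. Brunebarbe, F. Campana, \emph{Fundamental group and
pluridifferentials on compact K\"ahler manifolds}, Mosc. Math. J. 16 (2016).

\bibitem[CCM21]{CCM21} F. Campana, J. Cao, S. Matsumura, \emph{Projective klt
pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021); arXiv:1910.06471.

\bibitem[Cao19]{Cao19} J. Cao, \emph{Albanese maps of projective manifolds with
nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

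\bibitem[CH19]{CH19} J. Cao, A. H\"oring, \emph{A decomposition theorem for
projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).

\bibitem[CP17]{CP17} J. Cao, M. P\u aun, \emph{Kodaira dimension of algebraic
fiber spaces over abelian varieties}, Invent. Math. 207 (2017).

\bibitem[CJL26]{CJL26} S. R. Choi, S. Jang, D.-W. Lee, \emph{Admissible extremal
rays and the anticanonical minimal model program}, arXiv:2611.04145.

\bibitem[ChP16]{ChP16} S. R. Choi, J. Park, \emph{Potentially non-klt locus and
its applications}, Math. Ann. 366 (2016).

\bibitem[ClH24]{ClH24} B. Claudon, A. H\"oring, \emph{Projectivity criteria for
K\"ahler morphisms}, preprint, 2024.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact
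complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom.
3 (1994).

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell, M. Schneider,
\emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J.
Math. 12 (2001).

\bibitem[Den21]{Den21} Y. Deng, \emph{A note on the Simpson correspondence for
semistable Higgs bundles}, Pure Appl. Math. Q. 17 (2021).

\bibitem[EG19]{EG19} S. Ejiri, Y. Gongyo, \emph{Nef anti-canonical divisors and
rationally connected fibrations}, Compos. Math. 155 (2019).

\bibitem[EIM23]{EIM23} S. Ejiri, M. Iwai, S. Matsumura, \emph{On asymptotic base
loci of relative anti-canonical divisors of algebraic fiber spaces}, J. Algebraic
Geom. 32 (2023).

\bibitem[Fuj22]{Fuj22} O. Fujino, \emph{Minimal model program for projective
morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[Fuj26]{Fuj26} O. Fujino, \emph{Rational chain connectedness in the
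complex analytic setting}, arXiv:2602.19415.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GK20]{GK20} P. Graf, T. Kirschner, \emph{Finite quotients of
three-dimensional complex tori}, Ann. Inst. Fourier 70 (2020).

\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus, T. Peternell, \emph{\'Etale
fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients
of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[HM07]{HM07} C. Hacon, J. M$^{\rm c}$Kernan, \emph{On Shokurov's rational
connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[HPS18]{HPS18} C. Hacon, M. Popa, C. Schnell, \emph{Algebraic fiber
spaces over abelian varieties: around a recent theorem by Cao and P\u aun},
Contemp. Math. 712 (2018).

\bibitem[HP16]{HP16} A. H\"oring, T. Peternell, \emph{Minimal models for K\"ahler
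threefolds}, Invent. Math. 203 (2016).

\bibitem[HP19]{HP19} A. H\"oring, T. Peternell, \emph{Algebraic integrability of
foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019).

\bibitem[HIM22]{HIM22} G. Hosono, M. Iwai, S. Matsumura, \emph{On projective
manifolds with pseudo-effective tangent bundle}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of
algebraic varieties}, Invent. Math. 113 (1993).

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem[MW]{MW} S. Matsumura, J. Wang, \emph{Structure theorem for projective
klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MWWZ]{MWWZ} S. Matsumura, J. Wang, X. Wu, Q. Zhang,
\emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs},
arXiv:2506.23218.

\bibitem[Ou25]{Ou25} W. Ou, \emph{A characterization of uniruled compact K\"ahler
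manifolds}, arXiv:2501.18088.

\bibitem[PT18]{PT18} M. P\u aun, S. Takayama, \emph{Positivity of twisted
relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27
(2018).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ.
Math. IH\'ES 75 (1992).

\bibitem[Tak03]{Tak03} S. Takayama, \emph{Local simple connectedness of
resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).

\bibitem[Var89]{Var89} J. Varouchas, \emph{K\"ahler spaces and proper open
morphisms}, Math. Ann. 283 (1989).

\bibitem[Wu22]{Wu22} X. Wu, \emph{Strongly pseudo-effective and numerically flat
reflexive sheaves}, J. Geom. Anal. 32 (2022).

\end{thebibliography}
\end{document}
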